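\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,stmaryrd}
\usepackage[american]{babel}

\title{Short zero-sum subsequences over a $p$-group \linebreak with a long cyclic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero-sum sequences, Erd\H{o}s--Ginzburg--Ziv constant, Davenport constant, finite Abelian groups}
\subjclass[2020]{11B30, 11B75, 20K01}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}

\begin{document}

\begin{abstract}
Let $P$ be an Abelian $p$-group of rank at most $r$ and exponent $q$, and let $G=P\oplus C_{kq}$. We prove that $\eta(G)=2\D(G)-\exp(G)$ once $p$ and $k$ exceed a constant depending only on $r$. The Erd\H{o}s--Ginzburg--Ziv constant of $G$ then equals $2\D(G)-1$ up to an explicit error smaller than $q$, and exactly if $k>|P|^2$. An extension to composite moduli follows.
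\end{abstract}

\maketitle

Let $G$ be a finite Abelian group of exponent $\exp(G)$, and let $C_n$ stand for the cyclic group of order $n$. A sequence $S$ over $G$ is a finite list of elements of $G$, of length $|S|$ and sum $\sigma(S)$. We call it a zero-sum sequence if $\sigma(S)=0$, and a short one if moreover $1\le |S|\le \exp(G)$.

\medskip
Three invariants measure how long a sequence can avoid zero-sum subsequences. The Davenport constant $\D(G)$ is the least length that forces a non-empty one, and we put $\dd(G)=\D(G)-1$. The constant $\eta(G)$ is the least length that forces a short one. The Erd\H{o}s--Ginzburg--Ziv constant $\s(G)$ is the least length that forces one with exactly $\exp(G)$ terms. We refer to \cite{GHK} for their role in factorization theory.

\medskip
Suppose that $G=L\oplus C_N$, where $L=C_{n_1}\oplus\cdots\oplus C_{n_r}$ and every $n_i$ divides $N$. Setting $d=\sum_i(n_i-1)$, we have the standard bounds (see \cite{EEGKR})
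\begin{equation}\label{lower}
\D(G)\ge N+d,\qquad \eta(G)\ge N+2d,\qquad \s(G)\ge 2N+2d-1 .
\end{equation}
Indeed, let $(e_1,\dots,e_r,e)$ be the corresponding basis. Taking $N-1$ copies of $e$ and $n_i-1$ copies of each $e_i$ gives the first bound. Now add $n_i-1$ copies of each $e_i+e$. A non-empty zero-sum subsequence must contain some $e_i$ and at least $N$ terms involving $e$, which gives the second bound. Adding $N-1$ zeros gives the third.

\medskip
All three bounds are equalities in rank at most two, the last one by Reiher's theorem \cite{Reiher} (see \cite[Theorem 5.8.3]{GHK}). The first is an equality for $p$-groups \cite{Olson}. For $C_n^r$ with $r$ fixed, Girard \cite{Girard} proved it asymptotically sharp, and Gao, Geroldinger, Wang and Zeng \cite{GGWZ} recently proved it sharp for all large $n$. The other two invariants behave differently on $C_n^r$. Alon and Dubiner \cite{AD} showed that there is an integer $c_r\ge 2$ such that
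\begin{equation}\label{AD}
(2^r-1)(n-1)+1\le \eta(C_n^r)\le \s(C_n^r)\le c_r n\qquad\text{for all } n\ge1,
\end{equation}
the inequality on the left being elementary. Thus $\eta$ and $\s$ grow exponentially with the rank, and few of their values are known beyond rank two.

\medskip
One expects (\ref{lower}) to become sharp again when the last cyclic factor is much longer than the others. Schmid and Zhuang \cite{SZ} conjectured this for $p$-groups with $\D(G)\le 2\exp(G)-1$, and Luo \cite{Luo} proved their formula for $\eta$. By the inductive method, his result covers $P\oplus C_N$ whenever $P$ is a $p$-group and $N$ is divisible by a power of $p$ not smaller than $\D(P)$; see also \cite{GHZ}. Without such a divisibility condition, the results we know of concern special families, such as the groups $C_2\oplus C_{2m}\oplus C_{2mn}$ treated by Girard and Schmid \cite{GiS}.

\medskip
This note replaces the divisibility condition by a condition of size, in every rank. Until Theorem \ref{composite}, we use the following notation. The group $P$ is a non-trivial Abelian $p$-group, $k\ge1$ is an integer, and
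$$q=\exp(P),\qquad d=\dd(P),\qquad N=kq,\qquad G=P\oplus C_N,\qquad H=qG\simeq C_k .$$
By \cite{Olson}, this $d$ agrees with the one in (\ref{lower}).

\begin{theorem}\label{main}
For every integer $r\ge1$, there is a constant $C(r)$ with the following property. If $P$ has rank at most $r$ and $p,k\ge C(r)$, then
$$\eta(G)=N+2d\qquad\text{and}\qquad \D(G)=N+d .$$
In particular, $\eta(G)=2\D(G)-\exp(G)$.
\end{theorem}

\begin{theorem}\label{egz}
Under the same hypotheses, let $\epsilon\in\lb 0,q-1\rb$ be the residue of $-d$ modulo $q$. Then
$$2N+2d-1\le \s(G)\le 2N+2d-1+\epsilon .$$
If moreover $k>|P|^2$, then $\s(G)=2N+2d-1$.
\end{theorem}

The threshold $C(r)$ does not depend on $|P|$, and $k$ may be coprime to $p$. For $P=C_q^r$ we have $\epsilon=r$. In rank three, if $1<n_1\mid n_2\mid n_3$, if $n_2$ is a power of a large prime and if $n_3/n_2$ exceeds an absolute constant, we obtain
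$$\eta(C_{n_1}\oplus C_{n_2}\oplus C_{n_3})=2n_1+2n_2+n_3-4 .$$

Some restrictions are unavoidable in Theorem \ref{main}. For $k=1$, the formula for $\eta$ is contradicted by (\ref{AD}). The formula for $\D$ fails for $C_p^3\oplus C_{2p}$ with $p$ odd \cite{GS}, and for $C_2^4\oplus C_{2k}$ with $k\ge3$ odd \cite{vEB}. Our method says nothing when $p$ or $k$ is small. In particular it falls short of the conjecture that the first bound in (\ref{lower}) is sharp for all groups of rank three.

\medskip
Both theorems will be deduced from the next one.

\begin{theorem}\label{tech}
For every integer $r\ge1$, there is a constant $C'(r)$ with the following property. Let $P$ have rank at most $r$, let $p,k\ge C'(r)$ and let $j\in\lb0,d\rb$. Let $S$ be a sequence over $G$ of length $N+d+j$ without a short zero-sum subsequence. Then $S$ has a non-empty zero-sum subsequence. Moreover, it has a subsequence with sum in $H$ whose length is congruent modulo $q$ to an element of $\lb j+1,d\rb$.
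\end{theorem}

The proof starts with the inductive method, as in \cite{Girard}, and applies Olson's polynomial method to the terms left over. A similar combination is used in \cite{PRT}, with the $p$-group as the kernel. Here the $p$-group is the quotient $G/H\simeq P\oplus C_q$, and the obstacle is that a sum in $H\simeq C_k$ is not a polynomial of low degree over $\F_p$. The new step, Lemma \ref{key}, shows that it agrees with a polynomial of degree $q$ as soon as all the sums that occur are small.

\medskip
We identify a subsequence of a sequence $R$ with its indicator vector $x\in\{0,1\}^R$, equal terms being distinguished by their positions. The degree of a function $\{0,1\}^R\to\F_p$ is the degree of the multilinear polynomial representing it. The following facts are classical.

\begin{lemma}\label{poly}
Let $R$ be a sequence.
\begin{enumerate}
\item[(i)] If $\beta$ is an affine function of $x$ with integer coefficients, then $\binom{\beta(x)}{i}$ modulo $p$ has degree at most $i$. If $q$ is a power of $p$, then $\binom{\beta}{q}\equiv\lfloor \beta/q\rfloor \pmod p$.
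\item[(ii)] If the terms of $R$ lie in a finite Abelian $p$-group $Q$, then every $\F_p$-valued function of $\sigma(x)$ has degree at most $\dd(Q)$.
\item[(iii)] In the situation of \textup{(ii)}, if $F$ has degree less than $|R|-\dd(Q)$ and $F(0)\ne0$, then there is $x\ne0$ with $\sigma(x)=0$ and $F(x)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta(x)=\beta_0+\sum_g\beta_gx_g$. Then $\binom{\beta(x)}{i}$ is the coefficient of $z^i$ in
$$(1+z)^{\beta_0}\prod_g\Bigl(1+x_g\bigl((1+z)^{\beta_g}-1\bigr)\Bigr),$$
which bounds its degree. The congruence follows from $(1+z)^q\equiv1+z^q$. For (ii), expand $X^{\sigma(x)}=\prod_g(1+x_g(X^g-1))$ in $\F_p[Q]$, where a product of more than $\dd(Q)$ factors $X^g-1$ vanishes \cite{Olson}. For (iii), the product of $F$ with the indicator of $\sigma(x)=0$ has degree less than $|R|$. Its sum against $(-1)^{|x|}$ is therefore zero, so $x=0$ is not the only point where it does not vanish.
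\end{proof}

The second lemma uses greedy growth of subsum sets, in the spirit of \cite{AD} and of inverse Littlewood--Offord theory \cite{TV}. We write $\Sigma(Y)$ for the set of all subsums of $Y$, including $0$.

\begin{lemma}\label{few}
For every integer $\rho\ge1$ and every $\lambda\in(0,1]$, there is $\delta>0$ such that the following holds for all large enough prime powers $q$. Let $\pi:\Gamma\to Q$ be a homomorphism of finite Abelian groups, where $Q$ has rank at most $\rho$ and $qQ=0$. Let $Y$ be a sequence over $\Gamma$ with $|Y|\ge\lambda q$ such that $\pi$ is injective on $\Sigma(Y)$. Then $qg$ takes the same value for at least $\delta q$ terms $g$ of $Y$.
\end{lemma}

\begin{proof}
We construct subsequences $Y_i$ of $Y$ and non-empty sets $A_i$ of subsums of the terms outside $Y_i$. We arrange that $\pi(A_i)$ lies in one coset of the subgroup $V_i$ generated by $\pi(Y_i)$, so that $\alpha_i=|A_i|/|V_i|\le1$.

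Start with $Y_0=Y$ and $A_0=\{0\}$. At step $i$, choose a term $g$ of $Y_i$ maximizing $|(A_i+g)\setminus A_i|$, and write this maximum as $\varepsilon_i|A_i|$. Delete $g$ to obtain $Y_{i+1}$. Let $A_{i+1}$ be the largest part of $A_i\cup(A_i+g)$ lying above one coset of $V_{i+1}$. By averaging,
$$\alpha_{i+1}\ge(1+\varepsilon_i)\alpha_i .$$
If $b$ is a sum of $l$ elements $\pm g$, with $g$ in $Y_i$ and repetitions allowed, the triangle inequality gives
\begin{equation}\label{word}
|(A_i+b)\setminus A_i|\le l\varepsilon_i|A_i| .
\end{equation}

As $V_i$ is a $p$-group of rank at most $\rho$, it is generated by the images of some terms $g_1,\dots,g_\rho$ of $Y_i$. For an integer $u\ge1$, set $B_u=\{\sum_j\nu_jg_j:0\le\nu_j<u\}$. Then $V_i$ is covered by $\lceil q/u\rceil^\rho$ translates of $\pi(B_u)$.

Suppose that $\alpha_i\le1/2$, and take $u=\lceil 2q(2\alpha_i)^{1/\rho}\rceil$. The covering gives $|\pi(B_u)|\ge2|A_i|$. The numbers $|\pi(A_i)\cap(\pi(A_i)+v)|$, for $v\in Q$, add up to $|A_i|^2$. Hence some $b\in B_u$ satisfies $|(A_i+b)\setminus A_i|\ge|A_i|/2$. By (\ref{word}), $\varepsilon_i\ge1/(8\rho q\alpha_i^{1/\rho})$. Since $(1+\varepsilon)^{1/\rho}\ge1+\varepsilon/(2\rho)$ on $[0,1]$, we get
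$$\alpha_{i+1}^{1/\rho}\ge\alpha_i^{1/\rho}+\frac1{16\rho^2q}.$$
After $\lceil\lambda q/4\rceil$ steps, we thus have $\alpha_i\ge\alpha_*=(\lambda/(64\rho^2))^\rho$. Over the next $\lceil\lambda q/4\rceil$ steps, the product of the factors $1+\varepsilon_i$ is at most $1/\alpha_*$. One of these steps therefore has $\varepsilon_i\le K/q$, where $K=8\lambda^{-1}\log(1/\alpha_*)$. We fix this step, for which $|Y_i|\ge\lambda q/3$.

Now put $u=\lfloor q/((\rho+3)K)\rfloor$ and $M=\lceil q/u\rceil$. For large $q$, we have $u\ge1$, and $M$ is bounded in terms of $\rho$ and $\lambda$. By (\ref{word}), a sum $b$ of at most $(\rho+2)u$ elements $\pm g$, with $g$ in $Y_i$, belongs to $A_i-A_i$. Since $\pi$ is injective on $A_i$, such a sum satisfies
\begin{equation}\label{lift}
\pi(b)=0\ \Longrightarrow\ b=0 .
\end{equation}

Write $q=wu+u'$ with $0\le u'<u$. Fix a covering of $V_i$ by $M^\rho$ translates of $\pi(B_u)$. Sort the terms $g$ of $Y_i$ into $M^{2\rho}$ classes, according to a translate containing $\pi(ug)$ and a translate containing $\pi(u'g)$. If $g$ and $g'$ are in the same class, then (\ref{lift}) shows that $u(g-g')$ and $u'(g-g')$ lie in $B_u-B_u$. Consequently
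$$q(g-g')=\sum_j\mu_jg_j\quad\text{with}\quad|\mu_j|<(M+1)u,$$
and this element lies in $\ker\pi$. Cut the range of $(\mu_j)$ into $(2M+2)^\rho$ cubes of side $u$. By (\ref{lift}) again, each cube yields at most one element of $\ker\pi$. So $qg$ takes at most $M^{2\rho}(2M+2)^\rho$ values on $Y_i$, and the lemma follows.
\end{proof}

We come to the main step. A subsequence with sum in $H$, possibly empty, will be called a block.

\begin{lemma}\label{key}
Let $r,c\ge1$ be integers. Assume that $P$ has rank at most $r$, and that $p$ and $k$ are large enough in terms of $r$ and $c$. Let $h$ be a generator of $H$, and let $R$ be a sequence over $G$ with $|R|\le cq$. Suppose that every block $x$ of $R$ satisfies
$$\sigma(x)=\varphi(x)h\quad\text{with}\quad\varphi(x)\in\lb0,c\rb .$$
Then there is a function $\Phi:\{0,1\}^R\to\F_p$ of degree at most $q$ such that $\Phi(x)\equiv\varphi(x)\pmod p$ for every block $x$.
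\end{lemma}

\begin{proof}
We may assume that $k>2c$. Choose $\gamma\in(0,1)$ with $\gamma\log(ec/\gamma)\le1/(64c)$. Let $\delta$ be given by Lemma \ref{few} for $\rho=r+1$ and $\lambda=\gamma/(2c+2)$. Call a term $g$ of $R$ frequent if at least $\delta q$ terms $g'$ of $R$ satisfy $qg'=qg$. Let $Y$ consist of the other terms.

\medskip
We first claim that the blocks of $R$ have at most $\exp(q/(64c))$ distinct traces on $Y$. The Sauer--Shelah lemma \cite{Sauer,Shelah} bounds the number of traces by $(ec/\gamma)^{\gamma q}$, unless some $Y'\subseteq Y$ with $|Y'|\ge\gamma q$ is shattered, meaning that each of its subsets is the trace of a block. Suppose that such a $Y'$ exists, and cut it into $c+1$ parts of length at least $\lambda q$.

The map $\pi:G\to G/H$ is not injective on the subsums of any part. Otherwise, Lemma \ref{few} would give a frequent term in $Y$. Hence the $i$-th part supports a vector $v_i$ with entries in $\{0,\pm1\}$ such that $\sum_gv_{i,g}\,g$ is a non-zero element of $H$. Choose a block $x$ whose trace on $Y'$ is the set of positions where some $v_i$ equals $-1$. Then $x+\sum_{i\in I}v_i$ is a block for every $I\subseteq\lb1,c+1\rb$. As $k>2c$, adding $v_i$ to such a block changes $\varphi$ by a non-zero integer that depends only on $i$. The values of $\varphi$ on these blocks thus range over an interval of length at least $c+1$. This contradiction proves the claim.

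\medskip
Next, let $a:G\to\Z/N\Z$ be a homomorphism with $a(h)=q$. One is obtained by multiplying the projection onto $C_N$ by a suitable integer. The number $\theta_g=a(g)/k\in\mathbb R/\Z$ depends only on $qg$, so it takes at most $c/\delta$ values on the frequent terms. Dirichlet's approximation theorem gives an integer $\Delta$ with $1\le\Delta\le(8c)^{c/\delta}$ such that, for each frequent $g$, the class $\Delta\theta_g$ has a real representative $b_g$ with $|b_g|\le1/(8c)$.

For $g$ in $Y$, choose a representative $b_g\in(-1,1)$ of $\Delta\theta_g$ at random, with mean zero and independently of the other choices. It takes at most two values, which differ by $1$. By Hoeffding's inequality \cite{Hoeffding}, the sum of the $b_g$ over a given subset of $Y$ exceeds $q/8$ in absolute value with probability at most $2\exp(-q/(32c))$. By the claim, and since $q\ge p$ is large, some choice avoids this event for all traces of blocks at once. We fix such a choice, and put $\beta_g=kb_g\in\Z$ and $\beta(x)=\sum_g\beta_gx_g$. The frequent terms contribute at most $kq/8$ to $|\beta(x)|$, so
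\begin{equation}\label{small}
|\beta(x)|\le kq/4\qquad\text{for every block }x .
\end{equation}

\medskip
Since $\beta_g\equiv\Delta a(g)\pmod k$, there is $\chi_g\in\Z/q\Z$ with $\Delta a(g)=\beta_g+k\chi_g$ in $\Z/N\Z$. For any $x\in\{0,1\}^R$, let $w(x)$ be the representative of $\sum_g\chi_gx_g$ in $(-q/2,q/2]$. If $x$ is a block, then $a(\sigma(x))=q\varphi(x)$, whence
$$\Delta q\varphi(x)\equiv\beta(x)+kw(x)\pmod{kq}.$$
We may assume that $k>4c\Delta$. By (\ref{small}), the two sides then differ by less than $kq$, so they are equal. Dividing by $q$ gives
$$\Delta\varphi(x)=\left\lfloor\frac{\beta(x)}q\right\rfloor+\left\lceil\frac{kw(x)}q\right\rceil .$$
Modulo $p$, the first term on the right has degree at most $q$ by Lemma \ref{poly}(i). The second has degree at most $q-1$ by Lemma \ref{poly}(ii), applied to $C_q$. Finally $\Delta$ is invertible modulo $p$ once $p>(8c)^{c/\delta}$, and we take for $\Phi$ the right-hand side divided by $\Delta$.
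\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
Put $c=c_{r+1}$ and $Q=G/H$, so that $\dd(Q)=d+q-1$. The group $Q$ has exponent $q$ and embeds in $C_q^{r+1}$. Hence $\eta(Q)\le\s(Q)\le cq$ by (\ref{AD}).

Remove from $S$ disjoint non-empty blocks of length at most $q$ for as long as possible, and let $m$ be their number. Any $k$ of their sums would have a non-empty zero-sum subsequence, which would give a short zero-sum subsequence of $S$. So $m\le k-1$, and for the same reason the $m$ sums have no non-empty zero-sum subsequence. Fewer than $cq$ terms remain, whence $m=k-1-t$ with $0\le t<c$. At least $N+d+j-mq$ terms remain, so among them we can select a sequence $R$ with
$$|R|=\dd(Q)+1+tq+j\le cq .$$

As $k$ is large, we have $m>k/2$. A theorem of Savchev and Chen \cite{SC1} and of Yuan \cite{Yuan} then gives a generator $h$ of $H$ such that the $m$ sums are $w_1h,\dots,w_mh$, where the $w_i$ are positive integers with $\sum_iw_i<k$. Thus $\sum_i(w_i-1)\le t$. Every $w_i$ is at most $t+1$, and at least $m-t\ge t$ of them equal $1$. It follows that each $u\in\lb0,m\rb$ is a sum of some of the $w_i$, necessarily at most $u$ of them.

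For a non-empty block $x$ of $R$, write $\sigma(x)=\varphi(x)h$ with $\varphi(x)\in\lb1,k\rb$, and put $\varphi(0)=0$. Set
$$\ell(x)=|x|-q\varphi(x).$$
If $\varphi(x)>t$, then $k-\varphi(x)\in\lb0,m\rb$. In that case $x$ extends, by at most $k-\varphi(x)$ removed blocks, to a non-empty zero-sum subsequence of $S$ of length at most $N+\ell(x)$. This subsequence is not short, so
\begin{equation}\label{pos}
\varphi(x)>t\ \Longrightarrow\ \ell(x)\ge1 .
\end{equation}
In particular $\varphi(x)\le\max(t,|R|/q)\le c$ for every block. Lemma \ref{key} therefore applies and gives a function $\Phi$. We may assume that $p>\max(c,r)$.

\medskip
Let us show that every block satisfies
\begin{equation}\label{upper}
\ell(x)\le d .
\end{equation}
Suppose that $\ell(x)>d$, and put $f=\varphi(x)\ge1$. Deleting one term of $x$ leaves a sequence $x'$ of length at least $d+qf=\dd(Q)+1+(f-1)q$. Apply Lemma \ref{poly}(iii) to the image of $x'$ in $Q$ and to the function $\prod_{i=1}^{f-1}(\Phi-i)$. It gives a non-empty block $y$ inside $x'$ with $\varphi(y)\notin\lb1,f-1\rb$. However, $x-y$ is also a non-empty block, and $\varphi(y)+\varphi(x-y)=f$ because $k>2c$. This is a contradiction, and (\ref{upper}) follows.

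\medskip
From $(1+z)^{\ell(x)-1}\equiv(1+z^q)^{-\varphi(x)}(1+z)^{|x|-1}\pmod p$, we obtain for every block
$$\binom{\ell(x)-1}{j}\equiv\sum_{0\le i\le j/q}\binom{-\Phi(x)}{i}\binom{|x|-1}{j-iq}\pmod p .$$
Here $i\le d/q<r<p$, so $\binom{-\Phi}{i}$ is a polynomial of degree $i$ in $\Phi$. The right-hand side thus defines a function $\Psi$ of degree at most $j$ on all of $\{0,1\}^R$. The function
$$F=\Psi\prod_{i=1}^t(\Phi-i)$$
has degree at most $tq+j<|R|-\dd(Q)$, and $F(0)=(-1)^{j+t}\,t!\ne0$. By Lemma \ref{poly}(iii), some non-empty block $x$ has $F(x)\ne0$. Then $\varphi(x)>t$ and $\ell(x)\notin\lb1,j\rb$. The first property shows that $S$ has a non-empty zero-sum subsequence. The second, together with (\ref{pos}) and (\ref{upper}), gives $\ell(x)\in\lb j+1,d\rb$. Since $|x|\equiv\ell(x)\pmod q$, the proof is complete.
\end{proof}

From now on, $C(r)$ denotes the maximum of $C'(r+1)$, $4c_{r+1}$ and $r+7$.

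\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{tech} with $j=0$ gives $\D(G)\le N+d$. For $j=d$ its last conclusion is impossible, so $\eta(G)\le N+2d$. The reverse inequalities are in (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{egz}]
We first show the following statement.

\smallskip
\noindent$(*)$ \emph{Every sequence over $G$ of length $N+2d+q-1+\epsilon$ has a short zero-sum subsequence whose length is divisible by $q$.}
\smallskip

Replace each term $g$ by $(g,1)\in G\oplus C_q$, and apply Theorem \ref{tech} with $P\oplus C_q$ in place of $P$. The role of $d$ is played by $d'=d+q-1$. We take $j=d+\epsilon$, the largest multiple of $q$ not exceeding $d'$, so that the length is $N+d'+j$. Every block now has length divisible by $q$, while $\lb j+1,d'\rb$ contains no multiple of $q$. Hence there is a short zero-sum subsequence over $G\oplus C_q$, which proves $(*)$.

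\medskip
We continue with an argument of Gao \cite{Gao}, applied to blocks instead of single terms. Suppose that $S$ has length $2N+2d-1+\epsilon$ and no zero-sum subsequence of length $N$. Put $c=c_{r+1}$. Since $\s(G/H)\le cq$, there are $2k-c$ disjoint blocks of length exactly $q$ in $S$, and no $k$ of their sums add up to zero.

Savchev and Chen \cite{SC2} proved that a sequence over $C_k$ of length $k-1+\kappa$, where $k/2<\kappa<k$, either has a zero-sum subsequence of length $k$ or has a term of multiplicity at least $\kappa$. Taking $\kappa=k-c+1$, we find $\kappa$ blocks with a common sum, say $qg_0$. Subtracting $g_0$ from every term of $S$ does not change the sums of $N$ terms. We may therefore assume that these $\kappa$ blocks have sum zero.

Among the other terms, choose a longest zero-sum subsequence $T$, possibly empty, whose length is a multiple of $q$ and at most $N$. It cannot be completed to length $N$ with our blocks, so $|T|\le N-(\kappa+1)q<N/2$. At least $N+2d+q-1+\epsilon$ terms lie outside $T$ and the $\kappa$ blocks. By $(*)$, they contain a short zero-sum subsequence $T'$ of length divisible by $q$. The choice of $T$ gives $|T'|\le|T|$. Then $TT'$ is longer than $T$ and has length at most $N$, a contradiction. This proves the upper bound, and the lower bound is in (\ref{lower}).

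\medskip
Finally, Gao, Han and Zhang \cite{GHZ} proved that $\s(G)=\eta(G)+N-1$ for $G=L\oplus C_N$, whatever the finite Abelian group $L$ of exponent $q\ge2$, provided that $N=kq$ with $k\ge\max(q|L|+1,\,4|L|+2q)$. For $L=P$, this holds when $k>|P|^2$, because $|P|\ge7$. Theorem \ref{main} then gives the last assertion.
\end{proof}

We close with an extension to composite moduli, obtained as in \cite{Girard} by splitting off one prime power. It shows that the exponential growth in (\ref{AD}) turns into linear growth when a single factor is lengthened by a large enough ratio.

\begin{theorem}\label{composite}
Let $r\ge1$ and $k\ge C(r)$. Let $n$ be a positive integer divisible by a power $q>1$ of some prime $p\ge C(r)$, and set $G=C_n^r\oplus C_{kn}$. Then
\begin{align*}
(k+r)n-r&\le\D(G)\le(k+r)n+c_{r+1}\,n/q,\\
(k+2r)n-2r&\le\eta(G)\le(k+2r)n+c_{r+1}\,n/q,\\
(2k+2r)n-2r-1&\le\s(G)\le(2k+2r)n+c_{r+1}\,n/q .
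\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{composite}]
The lower bounds are those of (\ref{lower}). Put $m=n/q$ and $G'=mG\simeq C_q^r\oplus C_{kq}$. Then $G/G'\simeq C_m^{r+1}$ and $\exp(G)=m\exp(G')$. Let $\mathsf I$ be any of $\D$, $\eta$ and $\s$. By (\ref{AD}), a sequence over $G$ of length $m\,\mathsf I(G')+c_{r+1}m$ contains $\mathsf I(G')$ disjoint subsequences of length $m$ with sums in $G'$. Applying the definition of $\mathsf I(G')$ to these sums gives
$$\mathsf I(G)\le m\,\mathsf I(G')+c_{r+1}m .$$
Theorems \ref{main} and \ref{egz}, in which $d=r(q-1)$ and $\epsilon=r$, bound $\D(G')$, $\eta(G')$ and $\s(G')$ by $(k+r)q$, $(k+2r)q$ and $(2k+2r)q$ respectively. The result follows.
\end{proof}

In particular, the three error terms are $o(n)$, uniformly in $k\ge C(r)$, as the largest prime factor of $n$ tends to infinity.

\end{document}
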